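\documentclass[12pt,a4paper]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}
\DeclareMathOperator{\tr}{tr}

\title{Optimal bounds and $G$-closure for non-local energies\\ on arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the effective matrices produced by quadratic energies of Bourgain--Brezis--Mironescu type restricted to measurable sets of prescribed volume fraction. No periodicity, connectedness or relation between scales is assumed. We show that: (i) in dimension $d\ge3$, for every radial kernel, the $\Gamma$-limits obey the anisotropic Hashin--Shtrikman bounds of the local theory, and these bounds describe the $G$-closure exactly; (ii) in the plane the same holds for fractional, Gaussian and exponential kernels, while for the characteristic function of a disc there are periodic disconnected sets that conduct strictly better than every local composite with the same volume fraction; (iii) for mixtures of two conductors and fractional kernels, the $G$-closure is the classical one if and only if the interaction between different phases lies in an explicit interval, which in the plane reduces to the harmonic mean.

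{\bf MSC Class (2020): 35B27, 74Q20, 49J45, 26A33, 74A70}
\end{abstract}

\section{Introduction}
This paper describes the effective behaviours that a non-local energy can have when it is restricted to a fine subset of a domain $\Omega\subset\R^d$ of which only the volume fraction $\theta$ is known. For local energies this is the classical $G$-closure problem. If the integrals $\int_{E_n}|\nabla u|^2dx$ converge to $\int_\Omega A\nabla u\cdot\nabla u\,dx$, then the eigenvalues of $A$ satisfy
\begin{equation}\label{HS}
0\le\lambda_i\le\theta,\qquad \sum_{i=1}^d\frac{\lambda_i}{1-\lambda_i}\le(d-1)\frac{\theta}{1-\theta}.
\end{equation}
For $A=\lambda I$ this is the bound $\lambda\le\frac{(d-1)\theta}{d-\theta}$ of Hashin and Shtrikman \cite{HS}. Conditions \eqref{HS} are the limit case, when one phase is insulating, of the characterization of all mixtures of two isotropic conductors by Murat and Tartar \cite{T85} and by Lurie and Cherkaev \cite{LC}. That result is the basis of the homogenization method in optimal design \cite{Allaire}.

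After the work of Bourgain, Brezis and Mironescu \cite{BBM} and Ponce \cite{Ponce}, a parallel theory has been developed for the energies
\begin{equation}\label{intro}
\frac1{\e^{d+2}}\int_{E_\e\times E_\e}\varphi\Big(\frac{y-x}\e\Big)|u(y)-u(x)|^2\,dx\,dy,
\end{equation}
see \cite{AABPT}. We normalize the radial kernel $\varphi$ so that the limit for $E_\e=\Omega$ is the Dirichlet integral. Connected periodic and random perforated domains are treated in \cite{BP1,BP2} by means of extension operators. Braides, Scalabrino and Trifone \cite{BST} considered instead arrays of disconnected inclusions $E_\e=\Omega\cap\delta(K+\Z^d)$, with $|K|=\theta$. They found the effective matrix $0$ if $\e\ll\delta$, the matrix $\theta^2I$ if $\delta\ll\e$, and a matrix given by a non-local cell problem if $\e/\delta\to\kappa$.

A set on which the local energy carries no current may therefore be a good conductor for \eqref{intro}. This raises the question of how much can be gained by a suitable choice of geometry and scale. In dimension one the value $\theta^2$ already violates \eqref{HS}, and mixtures of bonds in a square lattice are also known to exceed the continuum bounds \cite{BF}. The same question underlies the passage to the local limit in non-local optimal design, for which we refer to \cite{AM,EB}. To our knowledge, the only bound on the limits of \eqref{intro} in terms of $\theta$ available so far is $A\le\theta I$, which follows by testing with affine functions.

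\bigskip
We answer this question for arbitrary measurable sets $E_\e$, which may be random or oscillate on any number of scales. There are three results.

\smallskip
(i) ({\em exact $G$-closure}) If $d\ge3$ then, for every radial kernel, every limit of \eqref{intro} satisfies \eqref{HS} almost everywhere. Conversely, every uniformly elliptic matrix field satisfying \eqref{HS} is a limit. Moreover, the closure of the set of matrices given by the cell formula of \cite{BST} is exactly \eqref{HS}.

\smallskip
(ii) ({\em the plane is critical}) If $d=2$ the same conclusions hold for Gaussian and exponential kernels, and the characterization of the limits also holds for Gagliardo seminorms of order $s\to1$. The bounds are false if $\varphi$ is a multiple of $\chi_{B_1}$: they are violated by periodic disconnected sets whose period is slightly smaller than the range of interaction.

\smallskip
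(iii) ({\em two conducting phases}) Let a pair of points interact with strength $1$, $\gamma$ or $\alpha$ according to whether two, one or none of them belong to $E_\e$. For Gagliardo seminorms, in every dimension $d\geq2$, the $G$-closure is that of Murat--Tartar and Lurie--Cherkaev if and only if
\begin{equation}\label{window}
\alpha+\frac{d\alpha(1-\alpha)}{2(1+(d-1)\alpha)}\le\gamma\le1-\frac{d(1-\alpha)}{2(d-1+\alpha)}.
\end{equation}
For $d=2$ this means $\gamma=\frac{2\alpha}{1+\alpha}$. If $d\ge3$ and the contrast is high, there is an interval of values of $\gamma$ for which the conclusion holds for all radial kernels.

\bigskip
The bounds are obtained from a variational principle of Hashin--Shtrikman type. We use it as Kohn and Milton \cite{KM} did in the local case, and localize it in the spirit of $H$-measures \cite{T90}. The coefficient in \eqref{intro} is quadratic in $\chi_{E_\e}$, so that a polarization which is uniform on the missing interactions leads to four-point correlations. We give instead half of the polarization to the interactions that cross the interface. The estimate then depends on a single matrix-valued Fourier multiplier, which describes local composites at low frequencies and the regime $\delta\ll\e$ at high frequencies. The main point is a bound for its trace at all intermediate frequencies, which holds for every radial kernel if $d\ge3$. For the optimality we use the separation of scales of \cite{BST}: a fine disconnected set of density $s$ acts as a conductor of conductivity $s^2$, so that the classical two-phase constructions can be carried out with one material.

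\section{Notation and statement of the results}
Let $d\ge2$, let $\Omega\subset\R^d$ be a bounded Lipschitz domain, and let $\e$ run through a sequence tending to $0$. We consider radial kernels $\varphi_\e\ge0$ such that
\begin{equation}\label{ker}
\int_{\R^d}\varphi_\e(z)|z|^2dz=d,\qquad \lim_{\e\to0}\int_{\{|z|>r\}}\varphi_\e(z)|z|^2dz=0\quad\hbox{for all }r>0.
\end{equation}
In particular $\int\varphi_\e(z)\,z\otimes z\,dz=I$.

\begin{Example}
The {\em scaled kernels} are $\varphi_\e(z)=\e^{-d-2}\varphi(z/\e)$. They are called Gaussian or exponential if $\varphi$ is a multiple of $e^{-|z|^2/2}$ or of $e^{-|z|}$. The {\em fractional kernels} are $\varphi_\e(z)=c_\e|z|^{\e-d-2}\chi_{B_R}(z)$ with $R={\rm diam}\,\Omega$. They give the normalized Gagliardo seminorms of order $1-\e/2$.
\end{Example}

For a bounded symmetric coefficient $a\ge0$ and $u\in L^2(\Omega)$ we set
$$
F_\e[a](u)=\int_{\Omega\times\Omega}a(x,y)\,\varphi_\e(y-x)|u(y)-u(x)|^2\,dx\,dy.
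$$
Given a measurable set $E\subset\Omega$, we define $a_E(x,y)$ on $\R^d\times\R^d$ as $1$, $\gamma$ or $\alpha$ if two, one or none of the points $x,y$ belong to $E$, and we write $F^E_\e=F_\e[a_E]$. We treat the {\em perforated case} $\alpha=\gamma=0$, which contains \eqref{intro}, and the {\em two-phase case} $0<\alpha<\gamma<1$.

\subsection{Definition of convergence and compactness}
For a bounded symmetric matrix field $A$, let $F_A(u)=\int_\Omega A\nabla u\cdot\nabla u\,dx$ on $H^1(\Omega)$ and $F_A=+\infty$ elsewhere in $L^2(\Omega)$. We recall that $F_A$ determines $A$. We say that the sets $E_\e$ {\em generate} the pair $(\theta,A)$ if $\chi_{E_\e}\wsto\theta$ in $L^\infty(\Omega)$ and $F^{E_\e}_\e$ $\Gamma$-converges, in the strong topology of $L^2(\Omega)$, to a functional equal to $F_A$ on $H^1(\Omega)$. In the perforated case the values of $u_\e$ outside $E_\e$ are irrelevant, so that this amounts to using the convergence $\int_{E_\e}|u_\e-u|^2dx\to0$.

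\begin{Theorem}\label{comp}
Every family of measurable sets $E_\e\subset\Omega$ has a subsequence that generates a pair $(\theta,A)$, with $0\le A\le I$.
\end{Theorem}

The pairs generated by a subsequence of some family are called {\em limit pairs}. In the two-phase case the energies are equicoercive, by the following result \cite[Theorem 1.2]{Ponce}.

\begin{Theorem}[Ponce]\label{ponce}
If $u_\e$ is bounded in $L^2(\Omega)$ and $F_\e[1](u_\e)$ is bounded, then $u_\e$ is relatively compact in $L^2(\Omega)$ and its limit points belong to $H^1(\Omega)$.
\end{Theorem}

\subsection{Optimal bounds}
For $0<\theta<1$ let $G^0_\theta$ be the set of symmetric matrices satisfying \eqref{HS}; that is,
\begin{equation}\label{G0}
0\le A\le\theta I,\qquad(1-\theta)\tr(I-A)^{-1}\le d-\theta.
\end{equation}
We also set $G^0_0=\{0\}$ and $G^0_1=\{0\le A\le I\}$. For $0<\alpha<1$ and $0<\theta<1$ let $G^\alpha_\theta$ be the set of symmetric matrices such that $\alpha I<A\le(\theta+(1-\theta)\alpha)I$ and
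\begin{equation}\label{Ga}
(1-\theta)\tr(I-A)^{-1}\le\frac d{1-\alpha}-\theta,\qquad
\theta\tr(A-\alpha I)^{-1}\le\frac d{1-\alpha}+\frac{1-\theta}\alpha,
\end{equation}
and let $G^\alpha_0=\{\alpha I\}$, $G^\alpha_1=\{I\}$. We will use the following part of the local theory \cite{T85,LC}; see \cite[Theorems 2.1.2 and 2.2.13]{Allaire}, and \cite[Chapter 22]{DM} for the formulation in terms of $\Gamma$-convergence.

\begin{Theorem}[Murat--Tartar, Lurie--Cherkaev]\label{MT}
Let $0<\alpha<1$. If $\theta$ and $A$ are measurable and $A\in G^\alpha_\theta$ almost everywhere, then there are characteristic functions $\chi_n\wsto\theta$ such that $F_{a_nI}$ $\Gamma$-converges to $F_A$, where $a_n=\chi_n+\alpha(1-\chi_n)$. For constant $\theta$, the set $G^\alpha_\theta$ is the closure of the set of homogenized matrices of the coefficients $\chi+\alpha(1-\chi)$, with $\chi$ a periodic characteristic function of mean $\theta$.
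\end{Theorem}

Our main result is the following.

\begin{Theorem}\label{main}
Let $\alpha=\gamma=0$. Suppose either that $d\ge3$, or that $d=2$ and the kernels are fractional, Gaussian or exponential.

{\rm(a)} Every limit pair satisfies $A(x)\in G^0_{\theta(x)}$ for almost every $x\in\Omega$.

{\rm(b)} Let $\theta$ and $A$ be measurable, with $A\in G^0_\theta$ and $A\ge cI$ almost everywhere for some $c>0$. Then there are sets $E_\e$ such that $\chi_{E_\e}\wsto\theta$ and $F_\e^{E_\e}$ $\Gamma$-converges to $F_A$.
\end{Theorem}

\begin{Remark}\label{rem}
If $d\ge3$ the proof gives a remainder term. Let $P$ be a weak$^*$ limit of the densities of non-local perimeter
$$
P_\e(x)=\frac12\int_{\R^d}\varphi_\e(z)|z|^2|\chi_{E_\e}(x+z)-\chi_{E_\e}(x)|\,dz.
$$
Then, almost everywhere in $\{0<\theta<1\}$,
$$
(1-\theta)\tr(I-A)^{-1}\le d-\theta-\frac P{30(1-\theta)}.
$$
Hence equality in the trace bound forces $P=0$: optimal geometries must be coarse with respect to the range of interaction.
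\end{Remark}

We now turn to periodic disconnected sets. Let $Y=(0,1)^d$, and let $\varphi_\kappa$ be scaled kernels with $\varphi$ radially non-increasing. For a $Y$-periodic function $w$ with values in $[0,1]$ we define the symmetric matrix $A^\kappa(w)$ by
$$
A^\kappa(w)\xi\cdot\xi=\inf_{v\ Y\text{-periodic}}\int_Y\int_{\R^d}w(x)w(y)\varphi_\kappa(y-x)\big|\xi\cdot(y-x)+v(y)-v(x)\big|^2dy\,dx.
$$
Let $\mathcal K_\theta$ be the class of compact sets $K\subset Y$ of measure $\theta$ that are closures of connected open sets with negligible boundary. For $w=\chi_{K+\Z^d}$ we write $A^\kappa(K)$. This is the homogenized matrix of \cite{BST} in the regime $\e/\delta\to\kappa$, in the normalization \eqref{ker}.

\begin{Theorem}\label{per}
{\rm(a)} Let $d\ge3$, or let $d=2$ and $\varphi$ be Gaussian or exponential. For all $0<\theta<1$ the closure of $\{A^\kappa(K):\kappa>0,\ K\in\mathcal K_\theta\}$ is $G^0_\theta$.

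{\rm(b)} Let $d=2$ and $\varphi=\frac4\pi\chi_{B_1}$. There exist $\theta\in(0,1)$, $\kappa>1$ and $K\in\mathcal K_\theta$ such that
$$
\tr A^\kappa(K)>\frac{2\theta}{2-\theta}=\max\{\tr A:A\in G^0_\theta\}.
$$
\end{Theorem}

We do not determine the $G$-closure in case (b).

\begin{Remark}
Radial symmetry cannot be dropped in any dimension. Let $\rho_r$ be radial mollifiers and $\varphi=\frac12\sum_i(\rho_r(\cdot-e_i)+\rho_r(\cdot+e_i))$, so that $\int\varphi\,z\otimes z\,dz\to I$ as $r\to0$. Pairing the contributions of $e_i$ and $-e_i$ we get $A^1(K)\ge\big(\int_{K\times K}\rho_r(y-x)\,dx\,dy\big)I$. The right-hand side tends to $\theta I$, which violates \eqref{G0}.
\end{Remark}

To state the result for two phases we set
\begin{equation}\label{tau}
\tau^+=\frac1{1-\alpha}-\frac1{2(1-\gamma)},\qquad\tau^-=\frac\alpha{2(\gamma-\alpha)}-\frac\alpha{1-\alpha}.
\end{equation}
Condition \eqref{window} is equivalent to $\tau^-\le\frac1d\le\tau^+$. In the perforated case only $\tau^+=\frac12$ is defined.

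\begin{Theorem}\label{two}
Let $0<\alpha<\gamma<1$. Every measurable pair with $A\in G^\alpha_\theta$ almost everywhere is generated by some family $E_\e$. The converse statement, that every limit pair satisfies $A\in G^\alpha_\theta$ almost everywhere,

{\rm(a)} implies \eqref{window}, whatever the kernels;

{\rm(b)} is equivalent to \eqref{window} for the fractional kernels;

{\rm(c)} holds for all kernels if $d\ge3$ and $C_d\,\alpha\le\gamma\le\frac1{16}$, where $C_d$ depends only on $d$;

{\rm(d)} is equivalent to $\alpha\le\frac14$ if $d=3$, the kernels are Gaussian and $\gamma=\sqrt\alpha$.
\end{Theorem}

\begin{Remark}
When the converse holds, optimal design problems pass to the limit. Let $u^E_\e$ and $u_A$ be the minimizers of $F^E_\e(u)+\|u-u_0\|^2_{L^2}$ and $F_A(u)+\|u-u_0\|^2_{L^2}$, let $J$ be continuous on $L^2(\Omega)$, and let $\mu\in\R$. By Theorems \ref{comp}, \ref{ponce} and \ref{two}, $\inf_E\{J(u^E_\e)+\mu|E|\}$ converges to the minimum of $J(u_A)+\mu\int_\Omega\theta\,dx$ over all pairs with $A\in G^\alpha_\theta$, which is the relaxed local problem.
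\end{Remark}

\section{Compactness}
In this section we prove Theorem \ref{comp}, together with a variational description of $A$. Since the energies need not be coercive, we argue directly, by a version of the method of oscillating test functions of Murat and Tartar.

We write $a_\e=a_{E_\e}$ and $z=y-x$. For a function $u$ and a vector field $p$ on $\R^d$ we define the following functions of $(x,y)$:
$$
Du=u(y)-u(x),\qquad\bar u=\tfrac12(u(x)+u(y)),\qquad\ell_p=\bar p\cdot z.
$$
For functions of $(x,y)$ we set
$$
\langle f,g\rangle=\int_{\R^d\times\R^d}\varphi_\e(z)fg\,dx\,dy,\qquad[f,g]=\int_{\Omega\times\Omega}\varphi_\e(z)a_\e fg\,dx\,dy,
$$
and denote the corresponding seminorms by $\|f\|$ and $[f]$. Their dependence on $\e$ is understood. Note that $F_\e^{E_\e}(u)=[Du]^2$. By \eqref{ker}, for all $p$ and $v$ in $L^2$ and all Lipschitz functions $\zeta$ we have
\begin{equation}\label{leib}
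\|\ell_p\|\le\|p\|_{L^2},\qquad D(\zeta v)=\bar\zeta Dv+\bar vD\zeta,\qquad\|\bar vD\zeta\|\le\sqrt d\,\|\nabla\zeta\|_\infty\|v\|_{L^2}.
\end{equation}

\begin{Proposition}\label{var}
There exist a subsequence generating a pair $(\theta,A)$, with $0\le A\le I$, such that
\begin{equation}\label{master}
\int_\Omega Ap\cdot p\,dx\le\liminf_{\e\to0}\,[\ell_p+Dv_\e]^2
\end{equation}
for all $p\in C^\infty_c(\R^d;\R^d)$ and all $v_\e\to0$ in $L^2(\Omega)$. For each $p$ there are $v_\e\to0$, vanishing where $p$ does, such that $[\ell_p+Dv_\e]^2$ converges to the left-hand side.
\end{Proposition}

\begin{proof}
Up to subsequences $\chi_{E_\e}\wsto\theta$, and $F_\e^{E_\e}$ $\Gamma$-converges to a quadratic form $F$ \cite[Theorems 8.5 and 11.10]{DM}. We call $v_\e$ a {\em null sequence} if $v_\e\to0$ in $L^2(\Omega)$ and $[Dv_\e]$ is bounded. By \eqref{leib}, the product of a null sequence and a smooth function is a null sequence.

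Let $x_i+v^i_\e$ be a recovery sequence for the coordinate function $x_i$, and let $f^i_\e=z_i+Dv^i_\e$. Since $F(x_i)\le|\Omega|$, the sequence $v^i_\e$ is null. If $v_\e$ is null, the liminf inequality for $x_i+v^i_\e+tv_\e$, with $t$ small and of either sign, gives $[f^i_\e,Dv_\e]\to0$.

We set $v^p_\e=\sum_ip_iv^i_\e$. By \eqref{leib}, $\ell_p+Dv^p_\e$ differs from $\sum_i\bar p_if^i_\e$ by a term whose seminorm tends to $0$. Hence, for every null sequence,
\begin{equation}\label{orth}
[\ell_p+Dv^p_\e,Dv_\e]=\sum_i[f^i_\e,D(p_iv_\e)]+o(1)=o(1).
\end{equation}
Applying this to $v_\e-v^p_\e$ we get $[\ell_p+Dv_\e]^2\ge[\ell_p+Dv^p_\e]^2+o(1)$. Applying it to $v^p_\e$ we get
$$
[\ell_p+Dv^p_\e]^2=\sum_{i,j}[f^i_\e,\bar p_i\bar p_jz_j]+o(1)=\sum_{i,j}\int_\Omega A^{ij}_\e p_ip_j\,dx+o(1),
$$
where $A^{ij}_\e(x)=\int_\Omega\varphi_\e a_\e f^i_\e z_j\,dy$. In the last step we have replaced $\bar p_i\bar p_j$ by $p_i(x)p_j(x)$, using \eqref{ker}. By the Cauchy--Schwarz inequality $A_\e$ is bounded in $L^2(\Omega)$. We pass to a weakly convergent subsequence and let $A$ be the symmetric part of the limit. In \eqref{master} it suffices to consider null sequences, since we may set $v_\e=0$ outside a subsequence realizing a finite lower limit. This proves \eqref{master} and the last claim. Taking $v_\e=0$ we obtain $0\le A\le I$.

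If $u\in C^\infty_c(\R^d)$ then $[Du-\ell_{\nabla u}]\to0$ by \eqref{ker}, so that $F(u)=F_A(u)$. By lower semicontinuity $F\le F_I$ on $H^1(\Omega)$. The seminorm $F^{1/2}$ is then continuous on $H^1(\Omega)$, and $F=F_A$ there by density.
\end{proof}

\section{Asymptotic analysis}\label{bounds}
In this section we prove the bounds. Let $(\theta,A)$ be a limit pair. Passing to a further subsequence, we may suppose that the conclusions of Proposition \ref{var} hold. We introduce the radial function
$$
\psi_\e(k)=\int_{\R^d}\varphi_\e(z)(1-\cos k\cdot z)\,dz,
$$
and, for $k\ne0$ and $\tau\in\R$, the matrix
\begin{equation}\label{M}
M^\tau_\e(k)=\frac{\nabla\psi_\e\otimes\nabla\psi_\e}{2\psi_\e}+\tau\,(I-\nabla^2\psi_\e).
\end{equation}
By \eqref{ker} we have $-I\le\nabla^2\psi_\e\le I$, and $\nabla^2\psi_\e\to I$ pointwise. Since $\sin^2\le2(1-\cos)$, we also have $|\nabla\psi_\e|^2\le2\psi_\e\le|k|^2$. Thus $M^\tau_\e$ is uniformly bounded for fixed $\tau$, non-decreasing in $\tau$, and non-negative for $\tau\ge0$.

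Let $S_d(t)$ be the mean value of $\cos(t\omega_1)$ on the unit sphere of $\R^d$. As $d\ge2$, we have $1-S_d(t)\ge c\min\{t^2,1\}$. Hence there is $c=c(d)>0$ such that, for every $L>0$ and all sufficiently small $\e$,
\begin{equation}\label{psilow}
\psi_\e(k)\ge c\min\{|k|^2,L^2\}\quad\hbox{for all }k.
\end{equation}

Plancherel's identity in $x$, for fixed $z$, gives the following formulas, where ${}^*$ denotes complex conjugation:
\begin{equation}\label{four}
\begin{aligned}
\|Dv\|^2&=2\int\psi_\e|\hat v|^2dk,&
\|(\eta\cdot z)Dg\|^2&=2\int(I-\nabla^2\psi_\e)\eta\cdot\eta\,|\hat g|^2dk,\\
\langle\ell_p,Dv\rangle&=i\int(\nabla\psi_\e\cdot\hat p^*)\,\hat v\,dk,\quad&
\langle\ell_p,\ell_q\rangle&=\frac12\int(I+\nabla^2\psi_\e)\hat p\cdot\hat q^*\,dk.
\end{aligned}
\end{equation}

We fix $\zeta\in C^\infty_c(\Omega)$ and $\xi,\eta\in\R^d$. Let $h_\e$ be either $\chi_{E_\e}$ or $1-\chi_{E_\e}$, let $h$ be its weak$^*$ limit, and set
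$$
g_\e=\zeta(h_\e-h),\qquad\sigma_\e=\bar\zeta\,\bar h_\e\,\eta\cdot z .
$$
The function $\sigma_\e$ is the polarization. The two choices of $h_\e$ give the same $g_\e$ up to sign. Since $g_\e\wto0$ with fixed compact support, $\hat g_\e\to0$ in $L^2_{\rm loc}$. Since $h_\e^2=h_\e$,
\begin{equation}\label{mass}
\lim_{\e\to0}\int|\hat g_\e|^2dk=\int_\Omega\zeta^2\theta(1-\theta)\,dx.
\end{equation}
Along a subsequence, which depends on $\zeta$ but not on $\xi$ and $\eta$, there exist the limits
$$
N^\pm_\zeta=\lim_{\e\to0}\int M_\e^{\tau^\pm}|\hat g_\e|^2dk.
$$

\begin{Lemma}\label{exp}
Let $v_\e\to0$ in $L^2(\R^d)$ with $\|Dv_\e\|$ bounded, and let $f_\e=\ell_{\zeta\xi}+Dv_\e$. Then, up to terms that tend to $0$,
\begin{align*}
\|f_\e\|^2&=|\xi|^2\int\zeta^2dx+2\int\psi_\e|\hat v_\e|^2dk,\\
\langle\sigma_\e,f_\e\rangle&=\xi\cdot\eta\int\zeta^2h\,dx+i\int(\eta\cdot\nabla\psi_\e)\,\hat g_\e^*\,\hat v_\e\,dk,\\
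\langle\sigma_\e,\bar\zeta\,\eta\cdot z\rangle&=|\eta|^2\int\zeta^2h\,dx,\\
\|\bar\zeta\,(\eta\cdot z)Dh_\e\|^2&=2\int(I-\nabla^2\psi_\e)\eta\cdot\eta\,|\hat g_\e|^2dk.
\end{align*}
\end{Lemma}

\begin{proof}
We use three consequences of \eqref{four}, valid for fixed $g$ and $p$ in $L^2$. First, $\|(\eta\cdot z)Dg\|\to0$. Second, $\langle\ell_p,\ell_{q_\e}\rangle\to\int p\cdot q\,dx$ if $q_\e\wto q$. Third, $\langle\ell_p,Dv_\e\rangle\to0$; this follows from $|\nabla\psi_\e|\le|k|$ if $p\in H^1$, and from \eqref{leib} by density in general. The first formula is now immediate. The others follow from the identities
\begin{gather*}
\sigma_\e=\ell_{\zeta h\eta}+\ell_{g_\e\eta}-\tfrac14(\eta\cdot z)D\zeta\,Dh_\e,\qquad
\bar\zeta Dh_\e=Dg_\e+D(\zeta h)-\bar h_\e D\zeta.\qedhere
\end{gather*}
\end{proof}

\subsection{Upper bound}\label{upper}
We take $h_\e=1-\chi_{E_\e}$. Then $\sigma_\e$ vanishes where $a_\e=1$. With the convention $0/0=0$, for every real $f$ we have
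\begin{equation}\label{point+}
a_\e f^2\le f^2-2\sigma_\e f+\frac{\sigma_\e^2}{1-a_\e},\qquad
\frac{(\bar h_\e)^2}{1-a_\e}=\frac{\bar h_\e}{1-\alpha}-\frac{\tau^+}2(Dh_\e)^2.
\end{equation}
The identity is checked on the three values $\bar h_\e=0,\frac12,1$. We define a real function $v_\e$ by
$$
\hat v_\e=-i\,\frac{\eta\cdot\nabla\psi_\e}{2\psi_\e}\,\hat g_\e\quad\hbox{if }|k|>1,\qquad\hat v_\e=0\quad\hbox{otherwise}.
$$
Then $2\psi_\e|\hat v_\e|^2\le|\eta|^2|\hat g_\e|^2$, so that $\|Dv_\e\|$ is bounded. By \eqref{psilow} and the local convergence of $\hat g_\e$ we have $\limsup\|v_\e\|_{L^2}\le C/L$ for every $L$; that is, $v_\e\to0$. We use this sequence in \eqref{master} with $p=\zeta\xi$. Since $[f_\e]^2\le\langle a_\e f_\e,f_\e\rangle$, from \eqref{point+} and Lemma \ref{exp} we obtain
$$
\int_\Omega\zeta^2A\xi\cdot\xi\,dx\le\int_\Omega\zeta^2\Big(|\xi|^2-2(1-\theta)\,\xi\cdot\eta+\frac{1-\theta}{1-\alpha}|\eta|^2\Big)dx-N^+_\zeta\eta\cdot\eta.
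$$

We now let $\zeta^2$ be a sequence of mollifiers centred at a Lebesgue point of $\theta$ and $A$. By \eqref{mass} the matrices $N^+_\zeta$ have a limit point $N^+$ with $|N^+|\le C\theta(1-\theta)$. At that point, for all $\xi$ and $\eta$,
\begin{equation}\label{U}
A\xi\cdot\xi\le|\xi|^2-2(1-\theta)\,\xi\cdot\eta+\frac{1-\theta}{1-\alpha}|\eta|^2-N^+\eta\cdot\eta.
\end{equation}
Suppose that
\begin{equation}\label{H+}
\tau^+\ge0\qquad\hbox{and}\qquad\liminf_{\e\to0}\ \inf_{k\ne0}\tr M_\e^{\tau^+}(k)\ge1.
\end{equation}
Then $N^+\ge0$ and, by \eqref{mass}, $\tr N^+\ge\theta(1-\theta)$. The choice $\eta=(1-\alpha)\xi$ in \eqref{U} gives $A\le(\theta+(1-\theta)\alpha)I$. If $\theta<1$, the choice $\xi=(1-\theta)(I-A)^{-1}\eta$ gives
\begin{equation}\label{U2}
(1-\theta)^2(I-A)^{-1}\le\frac{1-\theta}{1-\alpha}\,I-N^+.
\end{equation}
Taking the trace we obtain the first inequality in \eqref{Ga}. In particular, in the perforated case \eqref{H+} implies that $A\in G^0_\theta$ almost everywhere.

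\subsection{Lower bound}
Let $0<\alpha<\gamma<1$. We now take $h_\e=\chi_{E_\e}$, for which
\begin{equation}\label{point-}
a_\e f^2\ge\alpha f^2+2\sigma_\e f-\frac{\sigma_\e^2}{a_\e-\alpha},\qquad
\frac{(\bar h_\e)^2}{a_\e-\alpha}=\frac{\bar h_\e}{1-\alpha}+\frac{\tau^-}{2\alpha}(Dh_\e)^2.
\end{equation}
Let $v_\e$ be the optimal sequence of Proposition \ref{var} for $p=\zeta\xi$, extended by $0$ outside $\Omega$. If $(x,y)\notin\Omega\times\Omega$ and $f_\e(x,y)\ne0$, then one of the two points lies in ${\rm supp}\,\zeta$ and $|z|\ge{\rm dist}({\rm supp}\,\zeta,\partial\Omega)$. By \eqref{ker} it follows that $[f_\e]^2=\langle a_\e f_\e,f_\e\rangle+o(1)$. Since $a_\e\ge\alpha$, the norms $\|Dv_\e\|$ are bounded and Lemma \ref{exp} applies. We combine it with \eqref{point-} and the inequality
$$
2\alpha\psi_\e|\hat v_\e|^2-2|\eta\cdot\nabla\psi_\e|\,|\hat g_\e|\,|\hat v_\e|\ge-\frac{(\eta\cdot\nabla\psi_\e)^2}{2\alpha\psi_\e}|\hat g_\e|^2,
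$$
and localize as above. At almost every point we find a limit point $N^-$ of the matrices $N^-_\zeta$, with $|N^-|\le C\theta(1-\theta)$, such that for all $\xi$ and $\eta$
\begin{equation}\label{L}
A\xi\cdot\xi\ge\alpha|\xi|^2+2\theta\,\xi\cdot\eta-\frac\theta{1-\alpha}|\eta|^2-\frac1\alpha N^-\eta\cdot\eta.
\end{equation}
If $\theta>0$, taking for $\eta$ a small multiple of $\xi$ shows that $A>\alpha I$. The choice $\xi=\theta(A-\alpha I)^{-1}\eta$ then gives
$$
\theta^2(A-\alpha I)^{-1}\le\frac\theta{1-\alpha}\,I+\frac1\alpha N^-.
$$
Hence the second inequality in \eqref{Ga} holds provided that
\begin{equation}\label{H-}
\limsup_{\e\to0}\ \sup_{k\ne0}\tr M_\e^{\tau^-}(k)\le1.
\end{equation}

Where $\theta\in\{0,1\}$ we have $N^\pm=0$. Taking $\eta=0$ and $\eta=(1-\alpha)\xi$ in \eqref{U} and \eqref{L}, we find $A=\alpha I$ on $\{\theta=0\}$ and $A=I$ on $\{\theta=1\}$, with no further condition on the kernels. Thus \eqref{H+} and \eqref{H-} imply that $A\in G^\alpha_\theta$ almost everywhere. Using also Theorem \ref{ponce}, we see that in the two-phase case, for all kernels and every fixed set $E$,
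\begin{equation}\label{fixed}
F^E_\e\ \hbox{ $\Gamma$-converges to }\ F_{aI},\qquad a=\chi_E+\alpha(1-\chi_E).
\end{equation}

\subsection{Estimates for general radial kernels}
It remains to check \eqref{H+} and \eqref{H-}.

\begin{Proposition}\label{symb}
The following statements hold on $\R^d\setminus\{0\}$.

{\rm(a)} If $d\ge3$, then $\tr M_\e^{7/15}\ge1$ for all radial kernels.

{\rm(b)} There is $c_d>0$ such that $\tr M_\e^{c_d}\le1$ for all radial kernels.

{\rm(c)} For the fractional kernels $\tr M_\e^{1/d}\to1$ uniformly.

{\rm(d)} For the Gaussian kernels and $d\le4$ we have $\tr M_\e^{1/(2d)}\le1\le\tr M_\e^{1/d}$. For the exponential kernels and $d=2$ we have $\tr M_\e^{1/2}\ge1$.
\end{Proposition}

Claim (a) will be reduced to an elementary inequality.

\begin{Lemma}\label{trig}
For all $t>0$ we have
$$
\Phi(t):=\frac75\Big(1-\frac{\sin t}t\Big)-1-\frac{6(1+\cos t)}{t^2}+\frac{12\sin t}{t^3}\ge0.
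$$
\end{Lemma}

\begin{proof}
For $t\le\pi$ we use the expansion
$$
\Phi(t)=\sum_{n\ge1}(-1)^{n-1}b_n\frac{t^{2n}}{(2n+1)!},\qquad b_n=\frac75-\frac{6(2n+1)}{(2n+2)(2n+3)}.
$$
Here $\frac12\le b_n<\frac75$ and $b_2<1$. Since $t^2<10$, the ratio of the absolute values of the terms of index $n+1$ and $n$ is less than $2\cdot\frac{10}{20}$ for $n=1$, and less than $\frac{14}5\cdot\frac{10}{42}$ for $n\ge2$. The terms decrease in absolute value, and the sum is positive.

For $t\ge\pi$ we write
$$
t^2\Phi(t)=\frac25t^2-6(1+\cos t)-\Big(\frac{7t}5-\frac{12}t\Big)\sin t.
$$
Let $t=\pi+2u$ with $0\le u\le\frac\pi2$. Then $\sin t\le0$ and $\frac{7t}5>\frac{12}t$, so that $t^2\Phi\ge\frac25(t^2-30\sin^2u)$. This is positive because
$$
\sqrt{30}\sin u-2u\le\sqrt{26}-2\arccos\frac2{\sqrt{30}}<\sqrt{26}-\frac{2\pi}3<\pi.
$$
Finally, if $t\ge2\pi$ then $36+(\frac{7t}5-\frac{12}t)^2\le\frac{49}{25}t^2+7\le\frac94t^2$. The Cauchy--Schwarz inequality gives $t^2\Phi\ge\frac25t^2-6-\frac32t>0$.
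\end{proof}

\begin{proof}[Proof of Proposition \ref{symb}]
We take $k=re_1$ and write $\psi_\e(k)=\psi(r)$, so that
$$
\tr M^\tau_\e=\frac{\psi'^2}{2\psi}+\tau(d-\Delta\psi_\e),\qquad d-\Delta\psi_\e=\int\varphi_\e|z|^2(1-\cos rz_1)\,dz.
$$

(a) Let $z'=(z_1,z_2,z_3)$ and $t=r|z'|$, and let $\nu$ be the probability measure $\frac13\varphi_\e|z'|^2dz$. Averaging over the rotations of $z'$, and recalling that $S_3(t)=\frac{\sin t}t$, we get
$$
\frac\psi{r^2}=3\int\frac{1-S_3(t)}{t^2}\,d\nu,\qquad\frac{\psi'}r=-3\int\frac{S_3'(t)}t\,d\nu,\qquad d-\Delta\psi_\e\ge3\int(1-S_3(t))\,d\nu.
$$
The inequality $(\psi'-2\psi/r)^2\ge0$ gives the lower bound
$$
\frac{\psi'^2}{2\psi}\ge\frac{2\psi'}r-\frac{2\psi}{r^2}=\int\Big(\frac{12\sin t}{t^3}-\frac{6(1+\cos t)}{t^2}\Big)d\nu,
$$
which is linear in the kernel. Hence $\tr M_\e^{7/15}-1\ge\int\Phi(t)\,d\nu\ge0$.

(b) Since $\sin^2=(1-\cos)(1+\cos)$, the Cauchy--Schwarz inequality yields
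\begin{equation}\label{cs}
\frac{\psi'^2}{2\psi}\le1-\frac12\int\varphi_\e z_1^2(1-\cos rz_1)\,dz=1-\frac12(1-\psi'').
\end{equation}
The ratio of the spherical means of $\omega_1^2(1-\cos t\omega_1)$ and $1-\cos t\omega_1$ is a positive continuous function of $t>0$, with limits $\frac3{d+2}$ at $0$ and $\frac1d$ at $+\infty$. The claim holds with $2c_d$ equal to its infimum.

(c) Each of the quantities $\frac1d\Delta\psi_\e$, $\psi'/r$ and $2\psi/r^2$ has the form
$$
\int_0^Rf(r\rho)\,\e\Big(\frac\rho R\Big)^\e\frac{d\rho}\rho,
$$
with $f(t)$ equal to $S_d(t)$, $-d\,S_d'(t)/t$ and $2d(1-S_d(t))/t^2$, respectively. In all three cases $|f(t)-\chi_{(0,1)}(t)|\le C\min\{t,t^{-1/2}\}$. The contribution of $\chi_{(0,1)}$ is $\lambda=\min\{1,(rR)^{-\e}\}$, and $(\rho/R)^\e\le\lambda\max\{1,(r\rho)^\e\}$. Therefore, for $\e\le\frac14$, the three quantities equal $\lambda(1+O(\e))$ uniformly in $r$. It follows that $\tr M_\e^{1/d}=\lambda+(1-\lambda)+O(\e)$.

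(d) For scaled kernels $M^\tau_\e(k)=M^\tau_1(\e k)$, so we may take $\e=1$. In the Gaussian case $\psi=1-e^{-t}$ with $t=r^2/2$, and for $d\le4$
$$
\frac{\psi'^2}{2\psi}=\frac{te^{-t}}{e^t-1}\ge e^{-t}\Big(1-\frac t2\Big)\ge e^{-t}\Big(1-\frac{2t}d\Big)=\frac1d\Delta\psi_1.
$$
This gives $\tr M_1^{1/d}\ge1$. Since $\psi''\le\psi'/r$, we have $1-\psi''\ge\frac1d(d-\Delta\psi_1)$, and \eqref{cs} gives $\tr M_1^{1/(2d)}\le1$.

If $d=2$ then $\tr M_1^{1/2}=1-\frac12\psi_1\Delta\log\psi_1$. This is at least $1$ whenever $r\psi'/\psi$ is non-increasing. In the exponential case $\psi$ is a multiple of $1-(1+t)^{-3/2}$ with $t=r^2$, and
$$
\frac{r\psi'}\psi=\frac{3t}{(1+t)^{5/2}-(1+t)}.
$$
This function is decreasing, because the denominator is convex and vanishes at $0$.
\end{proof}

In the perforated case $\tau^+=\frac12$, so that Proposition \ref{symb} gives \eqref{H+} and proves Theorem \ref{main}(a). If $d\ge3$ we have more precisely $\tr M_\e^{1/2}\ge1+\frac1{30}(d-\Delta\psi_\e)$. By the last formula of Lemma \ref{exp}, $\int(d-\Delta\psi_\e)|\hat g_\e|^2dk$ tends to $\int\zeta^2P\,dx$. Hence $\tr N^+\ge\theta(1-\theta)+\frac P{30}$, and Remark \ref{rem} follows from \eqref{U2}.

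We also obtain the sufficiency of the conditions in Theorem \ref{two}(b)--(d). In case (b) we have $\tau^-\le\frac1d\le\tau^+$. In case (c), with $C_d=1+\frac1{2c_d}$, we have $\tau^-\le c_d$ and $\tau^+\ge\frac7{15}$. In case (d) we have
\begin{equation}\label{prod}
\tau^+=\frac1{2(1+\gamma)},\qquad\tau^-=\frac\gamma{2(1+\gamma)},
\end{equation}
so that $\tau^+\ge\frac13$ and $\tau^-\le\frac16$ if $\gamma\le\frac12$. In each case \eqref{H+} and \eqref{H-} follow from Proposition \ref{symb}.

\section{Optimality}

\subsection{Attainability of the bounds}
The constructions below involve several successive limits of energies that are not equicoercive. We therefore work with minimum values. For a non-negative quadratic form $F$ and a weight $0\le w\le1$ we set
$$
m_{F,w}(n,u_0)=\inf_u\Big\{F(u)+n\int_\Omega w|u-u_0|^2dx\Big\},\qquad n\in\mathbb N,\quad u_0\in L^2(\Omega).
$$
We write $(F_j,w_j)\to(F,w)$ if $w_j\wsto w$ and $m_{F_j,w_j}\to m_{F,w}$ pointwise. Since $m_{F,w}^{1/2}$ is $\sqrt n$-Lipschitz in $u_0$, it suffices to test countably many $u_0$. This convergence is thus induced by a pseudometric, and diagonal arguments are allowed.

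\begin{Lemma}\label{mg}
Let $(F_\e^{E_\e},w_\e)\to(F_A,w)$, with $A\ge cI$ and $w\ge c>0$. Suppose either that $w_\e\ge c$, or that $\alpha=\gamma=0$ and $w_\e=\chi_{E_\e}$. Then $F_\e^{E_\e}$ $\Gamma$-converges to $F_A$.
\end{Lemma}

\begin{proof}
If $u_\e\to u$ then $\liminf F_\e^{E_\e}(u_\e)\ge m_{F_A,w}(n,u)$. The right-hand side tends to $F_A(u)$ as $n\to\infty$, since $F_A$ is lower semicontinuous. Conversely, if $u\in H^1(\Omega)$ there are functions $u_{\e,n}$ such that
$$
\limsup_{\e\to0}\Big(F_\e^{E_\e}(u_{\e,n})+n\int_\Omega w_\e|u_{\e,n}-u|^2dx\Big)\le F_A(u).
$$
In the perforated case we may take $u_{\e,n}=u$ outside $E_\e$. Letting $n\to\infty$ slowly we obtain a recovery sequence.
\end{proof}

The next lemma is a form of the separation of scales of \cite{BST}. We write $w\otimes w$ for the coefficient $w(x)w(y)$.

\begin{Lemma}\label{fine}
Let $\e$ be fixed.

{\rm(a)} In the perforated case, if $\chi_{E_j}\wsto w$ and $w\ge c>0$, then $(F_\e^{E_j},\chi_{E_j})\to(F_\e[w\otimes w],w)$.

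{\rm(b)} In the two-phase case, let $\chi_{E_j}\wsto\theta$ with $\theta$ constant. Let $w_j=\theta+(1-\theta)\gamma$ on $E_j$ and $w_j=\theta\gamma+(1-\theta)\alpha$ elsewhere. Then $(F_\e^{E_j},w_j)\to(F_\e[a_\theta],a_\theta)$, where
$$
a_\theta=\theta^2+2\theta(1-\theta)\gamma+(1-\theta)^2\alpha.
$$
\end{Lemma}

\begin{proof}
In both cases we denote the coefficients and the weights by $a_j$ and $w_j$, and the claimed limits by $a$ and $w$. Products of weakly convergent functions of separate variables converge weakly, so that $a_j\wsto a$. The upper estimate for the minimum values follows by keeping $u$ fixed.

Let $u_j$ be almost minimizers. Up to subsequences $w_ju_j\wto wu$ in $L^2(\Omega)$ for some $u$. Then $a_j(x,y)u_j(x)\wto a(x,y)u(x)$. This is clear in case (a). In case (b) it follows by writing $a_j(x,y)=w_j(x)+r_j(x)(\chi_{E_j}(y)-\theta)$ with $r_j$ bounded. By symmetry $a_jDu_j\wto aDu$. For every bounded function $f$ and every $L>0$ we have
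$$
F_\e^{E_j}(u_j)\ge\int_{\Omega\times\Omega}\min\{\varphi_\e,L\}\,a_j\,(2fDu_j-f^2)\,dx\,dy.
$$
Passing to the limit, and then to the supremum in $f$ and $L$, we get $\liminf F_\e^{E_j}(u_j)\ge F_\e[a](u)$. The term $\int w_j|u_j-u_0|^2dx$ is treated in the same way.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{two}]
Let $A\in G^\alpha_\theta$ almost everywhere, let $s=\sqrt\alpha$, and set $w_E=s+(1-s)\chi_E$. Recall that $\Gamma$-convergence and equicoerciveness imply the convergence of minimum values. By Theorem \ref{MT} and Rellich's theorem, $(F_A,s+(1-s)\theta)$ is a limit of pairs $(F_{w_E^2I},w_E)$. By \eqref{fixed} and Theorem \ref{ponce}, each of these is the limit of $(F^E_\e,w_E)$. A diagonal argument gives sets $E_\e$ such that
\begin{equation}\label{diag}
(F_\e^{E_\e},w_{E_\e})\to(F_A,s+(1-s)\theta).
\end{equation}
By Lemma \ref{mg} they generate $(\theta,A)$.

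In the same way, Lemma \ref{fine}(b) and \eqref{fixed} with $E=\Omega$ show that $(\theta,a_\theta I)$ is a limit pair for every constant $\theta$. Suppose that all these pairs satisfy \eqref{Ga}. Letting $\theta\to1$ in the first inequality and $\theta\to0$ in the second, we get
$$
\frac d{2(1-\gamma)}\le\frac d{1-\alpha}-1,\qquad\frac d{2(\gamma-\alpha)}\le\frac d{1-\alpha}+\frac1\alpha;
$$
that is, $\tau^-\le\frac1d\le\tau^+$. This proves (a), and hence the necessity in (b) and, by \eqref{prod}, in (d).
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}(b)}]
For $l\ge2$ we set $\theta_l=\min\{\theta,1-\frac1{2l}\}$ and $A_l=(1-\frac1l)A$. The pair $(\theta_l,A_l)$ satisfies \eqref{HS}. This is clear where $\theta_l=\theta$, and elsewhere it follows from $A_l\le(1-\frac1l)I$ and $d(l-1)\le(d-1)(2l-1)$. Since $A_l\ge\frac c2I$ and $1-\theta_l\ge\frac1{2l}$, there is $s_l\in(0,\frac1l)$ such that $A_l\in G^{\alpha_l}_{\theta_l}$ almost everywhere, with $\alpha_l=s_l^2$. Moreover
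$$
(F_{A_l},s_l+(1-s_l)\theta_l)\to(F_A,\theta),
$$
because the weights converge uniformly and $\theta\ge c$.

We apply \eqref{diag} with $\alpha=s_l^2$ and $\gamma=s_l$. It shows that each pair on the left is the limit, as $\e\to0$, of pairs $(F_\e[w_\e\otimes w_\e],w_\e)$ with $w_\e\in\{s_l,1\}$. For fixed $\e$, by Lemma \ref{fine}(a), each of these is a limit of pairs $(F_\e[\chi_E\otimes\chi_E],\chi_E)$. We conclude by a diagonal argument and Lemma \ref{mg}.
\end{proof}

\subsection{Periodic disconnected sets}
We now prove Theorem \ref{per}(a). In the rest of the paper $\langle\cdot,\cdot\rangle$ denotes the integral on $Y\times\R^d$ with weight $\varphi_\kappa$. Formulas \eqref{four} hold for periodic functions, with sums over $k\in2\pi\Z^d$.

Let $E=K+\Z^d$. We repeat the computation of Section \ref{upper} with $\zeta=1$ and with the periodic function whose Fourier coefficients are
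$$
\hat v(0)=0,\qquad\hat v(k)=i\,\frac{\eta\cdot\nabla\psi_\kappa(k)}{2\psi_\kappa(k)}\,\hat\chi_E(k)\quad\hbox{for }k\ne0.
$$
There are no error terms, and we obtain \eqref{U} for $A=A^\kappa(K)$ with
$$
N^+=\sum_{k\ne0}M_\kappa^{1/2}(k)|\hat\chi_E(k)|^2,\qquad\sum_{k\ne0}|\hat\chi_E(k)|^2=\theta(1-\theta).
$$
By Proposition \ref{symb}, $A^\kappa(K)\in G^0_\theta$. For the opposite inclusion we use the following lemma, which holds for every radially non-increasing $\varphi$.

\begin{Lemma}\label{cell}
Let $w$ be periodic, with $0<c\le w\le1$ and mean value $\theta<1$. For every $\kappa>0$ there are $K_j\in\mathcal K_\theta$ such that $A^\kappa(K_j)\to A^\kappa(w)$.
\end{Lemma}

\begin{proof}
We divide $Y$ into cubes of side $1/j$. In each of them we take a concentric closed cube whose volume fraction is the local mean of $(1-\frac1j)w+\frac\theta j$. We join these cubes by very thin bars and shrink them slightly to restore the volume. This gives $K_j\in\mathcal K_\theta$ with $\chi_{K_j}\wsto w$. Keeping $v$ fixed we get $\limsup A^\kappa(K_j)\xi\cdot\xi\le A^\kappa(w)\xi\cdot\xi$.

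Let $v_j$ be almost minimizers. The kernel $\varphi_\kappa$ has a positive lower bound on some ball $B_r$. We fix a partition of $Y$ into equal cubes $Q$ of diameter less than $r/2$; the measures $|K_j\cap Q|$ stay away from $0$. The energy then controls the variance of $v_j$ on each $K_j\cap Q$ and the differences of its mean values on adjacent ones. After adding constants, $\chi_{K_j}v_j$ is bounded in $L^2(Y)$. The lower estimate follows as in Lemma \ref{fine}, applied to $\xi\cdot x+v_j$ on $Y\times B_L$ with $L\to\infty$.
\end{proof}

The set $G^0_\theta$ is closed and convex with non-empty interior, so it suffices to approximate an interior point $A$. For small $s>0$ we have $A\in G^{s^2}_{\theta'}$, where $s+(1-s)\theta'=\theta$. By Theorem \ref{MT}, $A$ is a limit of local homogenized matrices $A_{\rm loc}(w^2)$ of coefficients $w^2$, where $w$ is periodic with values in $\{s,1\}$ and mean $\theta$. By Lemma \ref{cell} it remains to show that
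$$
\lim_{\kappa\to0}A^\kappa(w)\xi\cdot\xi=A_{\rm loc}(w^2)\xi\cdot\xi=\inf_{v\ Y\text{-periodic}}\int_Yw^2|\xi+\nabla v|^2dx.
$$
The upper estimate follows by testing with a fixed smooth $v$. Almost minimizers with zero mean are bounded in $L^2(Y)$ by \eqref{psilow} and \eqref{four}. By Theorem \ref{ponce} they converge in $L^2_{\rm loc}(\R^d)$, up to subsequences, to a periodic function in $H^1_{\rm loc}(\R^d)$. The lower estimate then follows from \eqref{fixed} on $\Omega=Y$. This proves Theorem \ref{per}(a).

\subsection{Failure of the bounds in the plane}
We finally prove Theorem \ref{per}(b). The idea is to remove material near the points of a lattice whose spacing is just below the range of interaction. Many of the longest interactions then lose both of their endpoints, and are lost only once.

Let $1<\kappa<\sqrt2$, so that $\varphi_\kappa=\frac4{\pi\kappa^4}\chi_{B_\kappa}$. Let $q\ge0$ be smooth and periodic with mean $1$. For small $t>0$ we take $w=1-tq$, which has mean $\theta=1-t$. We set
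$$
I_1=\int_Y\int_{\R^2}\varphi_\kappa(z)|z|^2q(x)q(x+z)\,dz\,dx,\qquad I_2=\sum_{k\ne0}|\hat q(k)|^2\,\frac{|\nabla\psi_\kappa(k)|^2}{\psi_\kappa(k)}.
$$
Let $a=w\otimes w=1-2t\bar q+t^2q\otimes q$ and $f=z_i$. By \eqref{four}, for every periodic $v$ we have $\langle f,Dv\rangle=0$ and
$$
|\langle af,Dv\rangle|\le\big(2t\,T_i^{1/2}+Ct^2\big)\|Dv\|,\qquad T_i=\sum_{k\ne0}|\hat q(k)|^2\,\frac{(\partial_i\psi_\kappa(k))^2}{2\psi_\kappa(k)},
$$
with $C$ depending on $q$. Since $a\ge1-Ct$, it follows that
$$
\langle a(f+Dv),f+Dv\rangle\ge\langle af,f\rangle-4t^2T_i-Ct^3.
$$
Summing over $i=1,2$ we obtain
\begin{equation}\label{second}
\tr A^\kappa(w)\ge2-4t+(I_1-2I_2)t^2-Ct^3.
\end{equation}
On the other hand, by convexity the maximum of the trace on $G^0_\theta$ is attained at a multiple of the identity, and it equals
$$
\frac{2\theta}{2-\theta}=2-\frac{4t}{1+t}\le2-4t+4t^2.
$$
By \eqref{second} and Lemma \ref{cell}, it suffices to choose $\kappa$ and $q$ such that $I_1-2I_2>4$.

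The non-zero points of $\Z^2$ in $\overline B_\kappa$ are $\pm e_1$ and $\pm e_2$. If $q$ concentrates on $\Z^2$, then $I_1$ tends to $\frac{16}{\pi\kappa^4}$. Hence we can choose $\kappa$ close to $1$, and then $q$, so that $I_1>5.09$.

To estimate $I_2$ we note that, in terms of Bessel functions, the profile of $\psi_1$ is $\psi(r)=4-8J_1(r)/r$, with $\psi'(r)=8J_2(r)/r$. We use the inequality $J_n(r)^2\le\frac2{\pi\sqrt{r^2-n^2}}$, valid for $r>n\ge\frac12$ \cite[\S13.74]{Watson}. For $r\ge2\pi$ and $n=1,2$ it gives $J_n(r)^2\le0.672/r$. Therefore $\psi(r)\ge3.58$ and $\psi'(r)^2/\psi(r)\le12.1\,r^{-3}$. Grouping the points of $\Z^2$ according to their maximum norm, we also have
$$
\sum_{n\in\Z^2\setminus\{0\}}|n|^{-3}\le4+\sqrt2+8\sum_{l\ge2}l^{-2}<10.6.
$$
Since $|\hat q|\le1$ and $\kappa>1$, we conclude that $I_2\le12.1\cdot10.6\,(2\pi)^{-3}<0.52$. Thus $I_1-2I_2>4.05$, and the proof is complete.

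\end{document}
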